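\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ah}{A_{h,0}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{Recovering any classical order, with no CFL condition, when Lawson methods integrate reaction-diffusion boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lawson methods lose their order on initial boundary value problems unless boundary terms are added to them. In nonlinear problems these terms contain derivatives of the unknown solution, and convergence with computed values for them is known up to order four, under a CFL condition. We remove both restrictions by taking the derivatives on a stencil whose width depends on the timestep. From a Lawson method, or another explicit exponential Runge-Kutta method, of any classical order $p$, we obtain a one-step scheme whose error in the maximum norm is $O(k^p+\eta_h)$. Here $k$ is the largest timestep and $\eta_h$ is the error of the space discretization for the steady problem. No relation between $k$ and $h$ is required, no parabolic smoothing is used, and one proof covers Dirichlet, Neumann and Robin conditions in any dimension.
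\end{abstract}

\section{Introduction}

Lawson methods \cite{L} turn an explicit Runge-Kutta tableau into an exponential integrator. They keep the order of the tableau under regularity conditions which are natural in periodic problems \cite{HLO}. With vanishing boundary values, however, their order is in general one \cite{acr1}, and with non-vanishing ones they need not converge uniformly in the space grid \cite{CR}. For linear problems, Alonso-Mallo, Cano and Reguera \cite{acr2} recovered any order by reading each exponential as the solution of an auxiliary boundary value problem, whose boundary values are given by the data.

In nonlinear problems those values also depend on derivatives of the unknown solution. Cano and Reguera \cite{CR} gave separate schemes of local orders $2$, $3$ and $4$. The last two use numerical differentiation, and their convergence is proved under a CFL condition $k\le Ch^\gamma$, where $\gamma$ is the order of the space derivative being approximated. The condition matters: their fourth-order scheme blows up on a fine finite difference grid. Moreover, the global order is shown to equal the local one through summation by parts, which rests on three operator bounds that are assumed there.

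For exponential Runge-Kutta methods built from $\varphi$-functions, Cano and Moreta \cite{CM1} proved local order $p+1$ for every $p$ when the boundary values are exact. With computed values, they reached order four under the same CFL condition. They later removed that condition up to local order three for most of these methods \cite{CM2}, and avoided differentiation in space up to order four for exponential Rosenbrock methods on parabolic problems \cite{CM3}. To our knowledge, no convergence result for these corrections, with computed boundary values and a nonlinear source, goes beyond order four. Order reduction can also be avoided by changing the integrator, through stiff order conditions \cite{HO,AO} or multistep formulas \cite{CP,K}. Our aim is to keep a given method and add only boundary terms to it.

We do this for every classical order $p$, for Lawson methods and for those of \cite{CM1}. The main result, Theorem \ref{thglobal}, is the bound
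\[
\|U_n-P_hu(t_n)\|_h\le C(k^p+\eta_h)
\]
for a one-step scheme which uses only the data and the numerical solution. It holds for arbitrary sequences of small timesteps, with no relation between $k$ and $h$. It needs none of the summation-by-parts hypotheses, and numerical differentiation adds no term to it. The space discretization only has to generate a uniformly bounded semigroup and to converge, with error $\eta_h$, for the steady problem.

The form of the boundary terms is that of \cite{acr2,CR,CM1}. What is new is how their values are computed, together with the stability analysis. If the differential operator $A$ has order $r$, we differentiate a smooth reconstruction of the grid function on a scale $H\ge k^{1/r}$. On that scale $kA$ behaves as a bounded operator, so each derivative is paid for by the power of $k$ in front of it. Accuracy is restored by raising the degree of the reconstruction. Several ingredients are familiar. For diffusion, $\sqrt{k}$ is the width of the numerical boundary layers behind order reduction \cite{RSSZ}. Combining the differential equation with extrapolation at the boundary is the basis of inverse Lax-Wendroff procedures \cite{TS}. The reconstruction itself is a standard local polynomial approximation \cite{W}.

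We work with differential operators and pointwise nonlinearities. This is narrower than the abstract framework of \cite{CR}, but it includes the cases in which boundary values are calculated there. The discretizations with a mass matrix of \cite{CM1} are not treated. For a given global order, we use one more term in each boundary expansion of the new value than the summation-by-parts results do.

Section 2 states the hypotheses on the problem and on both discretizations. Section 3 deals with numerical differentiation. The scheme, given by (\ref{S})--(\ref{scheme}), is described and analysed in Section 4. Section 5 verifies the hypotheses in examples, which include the finite difference test problems of \cite{CR}.

\section{Preliminaries}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain. We write $C^m=C^m(\Ob)$, with norm $\|w\|_m=\max_{|\alpha|\le m}\max_{\Ob}|D^\alpha w|$, and $X=C^0$. The problem is
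\begin{equation}\label{ibvp}
u'(t)=Au(t)+f(t,u(t)),\qquad \partial u(t)=g(t),\qquad u(0)=u_0,\qquad 0\le t\le T.
\end{equation}
Three integers are fixed throughout: the order $r\ge1$ of $A$, the order $p\ge1$ of the time integrator, and the number $\sigma\ge r$ of derivatives needed by the space discretization. We set $q=\max\{rp,\sigma\}$ and assume the following.
\begin{enumerate}
\item[(A1)] $A$ is a linear differential operator of order $r$ with coefficients in $C^\infty(\R^d)$, and $\partial$ is a bounded linear operator from $C^r$ to a Banach space $Y$.
\item[(A2)] $f(t,w)(x)=\phi(t,x,w(x))$, with $\phi\in C^\infty(\R\times\R^d\times\R)$.
\item[(A3)] Problem (\ref{ibvp}) has a solution $u\in C([0,T],C^{rp+\sigma})\cap C^1([0,T],X)$.
\end{enumerate}

For a finite-dimensional system $U'=MU+G(t,U)$, one step of the time integrator is
\begin{equation}\label{method}
K_i=e^{c_ikM}U_n+k\sum_{j<i}a_{ij}(kM)\,G(t_n+c_jk,K_j),\qquad i=1,\dots,s+1,
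\end{equation}
with $c_{s+1}=1$ and $U_{n+1}=K_{s+1}$. We call a function $\psi$ \emph{admissible} if
\[
\psi(z)=\int_{[0,1]}e^{\theta z}\,d\omega(\theta)
\]
for a finite signed measure $\omega$. Examples are $\varphi_l(cz)$ with $0\le c\le1$, where
\[
\varphi_0(z)=e^z,\qquad \varphi_l(z)=\int_0^1e^{(1-\theta)z}\frac{\theta^{l-1}}{(l-1)!}\,d\theta,\quad l\ge1.
\]
Our hypothesis on the method is this.
\begin{enumerate}
\item[(M)] The nodes $c_i$ lie in $[0,1]$, the functions $a_{ij}$ are admissible, and (\ref{method}) has classical order at least $p$. That is, for every matrix $M$, smooth $G$ and starting value, the Taylor expansions in $k$ of $K_{s+1}$ and of the exact solution agree up to degree $p$.
\end{enumerate}

\begin{remark}
Take an explicit tableau $(\alpha_{ij},b_j,c_i)$ of order $p$ with $\sum_j\alpha_{ij}=c_i\in[0,1]$, and put $\alpha_{s+1,j}=b_j$. Its Lawson method has $a_{ij}(z)=\alpha_{ij}e^{(c_i-c_j)z}$. It has classical order $p$, since it is the tableau applied to the equation for $e^{-(t-t_n)M}U(t)$. Hence (M) holds if $c_j\le c_i$ whenever $\alpha_{ij}\ne0$, which just says that no exponential runs backwards in time. Extrapolation of the explicit Euler method gives such tableaux of every order.

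If some $\theta=c_i-c_j$ is negative, one can replace $e^{\theta z}$ by $\sum_{m=0}^p\ell_m(\theta)e^{mz/p}$, where $\ell_m$ are the Lagrange polynomials of the points $m/p$. The Taylor coefficients up to degree $p$ are unchanged, so the resulting method satisfies (M).
\end{remark}

For admissible $\psi$ and $l\ge0$ we define
\[
\psi^{[l]}(z)=\int_{[0,1]}\theta^l\varphi_l(\theta z)\,d\omega(\theta).
\]
Then $\psi^{[0]}=\psi$ and, because $\varphi_l(z)=1/l!+z\varphi_{l+1}(z)$,
\begin{equation}\label{recur}
\psi^{[l]}(z)=\psi^{[l]}(0)+z\psi^{[l+1]}(z).
\end{equation}
Thus $\psi^{[l]}(0)$ is the $l$th Taylor coefficient of $\psi$. If $\psi(z)=\varphi_m(cz)$, then $\psi^{[l]}(z)=c^l\varphi_{m+l}(cz)$.

For the space discretization we use the notation of \cite{CR}. Let $X_h$ be the space of real functions on a finite grid $\Omega_h\subset\Ob$, with the maximum norm $\|\cdot\|_h$, and let $P_h:X\to X_h$ be restriction to the grid. The source $f$ acts on $X_h$ node by node, so it commutes with $P_h$. The function $Aw$ is approximated by $\Ah P_hw+C_h\partial w$, where $\Ah:X_h\to X_h$ and $C_h:Y\to X_h$ are linear. With constants independent of $h$, we assume:
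\begin{enumerate}
\item[(H1)] $\Ah$ is invertible and $\|e^{t\Ah}\|_h\le C$ for $0\le t\le T$.
\item[(H2)] The elliptic projection $R_h:C^r\to X_h$, defined by
\begin{equation}\label{Rh}
\Ah R_hw+C_h\partial w=P_hAw,
\end{equation}
satisfies $\|P_hw-R_hw\|_h\le C\eta_h\|w\|_\sigma$ for $w\in C^\sigma$, where $h^\sigma\le\eta_h$ and $\eta_h\to0$ as $h\to0$.
\item[(H3)] Every point of $\Ob$ is within distance $C_0h$ of a node.
\end{enumerate}
For second-order differences and the Laplacian, $r=2$, $\sigma=4$ and $\eta_h=h^2$. Of the estimates on the space discretization assumed in \cite{CR}, we have kept only the two in (H1) and (H2).

All these hypotheses are in force from now on. The letter $C$ and the symbol $O(\cdot)$ involve constants which are independent of $h$, of the timesteps, of $n$ and of the width $H$ introduced next.

\section{Numerical differentiation on a wide stencil}

For $0<H\le1$ we use the scaled norms
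\[
\|w\|_{m,H}=\max_{|\alpha|\le m}H^{|\alpha|}\|D^\alpha w\|_0=\max_{0\le j\le m}H^j\|w\|_j .
\]

\subsection{Reconstruction of grid functions}

We need two standard properties of bounded Lipschitz domains. First, there are $\varrho,R_0>0$ such that $\Omega\cap B(y,R)$ contains a ball of radius $\varrho R$ whenever $y\in\Ob$ and $0<R\le R_0$. Second, any $x,y\in\Omega$ are joined in $\Omega$ by a path of length at most $C|x-y|$. Integrating $\mu$ times along that path, and using continuity, shows that the Taylor polynomial $\mathcal{T}_x$ of $w$ at $x$, of degree $\mu-1$, satisfies
\begin{equation}\label{taylor}
|w(y)-\mathcal{T}_x(y)|\le C|x-y|^\mu\|w\|_\mu,\qquad x,y\in\Ob .
\end{equation}

\begin{lemma}\label{lemJ}
There is $H_0\in(0,1]$ such that, for $h\le H\le H_0$, there is a linear operator $J_H:X_h\to C^\infty(\Ob)$ with the following properties. For $W\in X_h$, $1\le\mu\le q$ and $w\in C^\mu$,
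\begin{align}
\|J_HW\|_j&\le CH^{-j}\|W\|_h, && j\ge0,\label{J1}\\
\|J_HP_hw-w\|_j&\le CH^{\mu-j}\|w\|_\mu, && j\le\mu,\label{J2}\\
\|J_HP_hw\|_j&\le CH^{\mu-j}\|w\|_\mu, && j\ge\mu,\label{J3}
\end{align}
where $C$ may depend on $j$. If moreover $w\in C^m$ with $m\ge\mu$, then
\begin{equation}\label{J4}
\|J_HW-w\|_{m,H}\le C\big(\|W-P_hw\|_h+H^\mu\|w\|_m\big).
\end{equation}
\end{lemma}

\begin{proof}
We first attach to each $y\in\Ob$ a set of nodes $x_i$, unisolvent for the polynomials of degree less than $q$, whose Lagrange polynomials $\ell_i$ satisfy
\begin{equation}\label{stencil}
|x_i-y|\le CH,\qquad |D^\alpha\ell_i(x)|\le CH^{-|\alpha|}\quad\text{for }|x-y|\le2\sqrt d\,H .
\end{equation}
Fix a unisolvent set $\{\xi_i\}$ in the open unit ball. By continuity of the Vandermonde matrix, there is $\delta>0$ such that all sets $\{\xi_i'\}$ with $|\xi_i'-\xi_i|\le\delta$ are unisolvent, and their Lagrange polynomials have uniformly bounded coefficients. Let $R=C_0H/(\varrho\delta)$, which is at most $R_0$ if $H_0$ is small. Choose a ball $B(y',\varrho R)\subset\Omega\cap B(y,R)$, and let $x_i$ be a node nearest to $y'+\varrho R\xi_i$. By (H3) and $h\le H$, the point $(x_i-y')/(\varrho R)$ is within $\delta$ of $\xi_i$. Scaling gives (\ref{stencil}).

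Now fix $\chi\in C_c^\infty((-1,1)^d)$ whose integer translates add up to $1$, and set $\chi_\nu(x)=\chi(x/H-\nu)$ for $\nu\in\mathbb{Z}^d$. If the support of $\chi_\nu$ meets $\Ob$, choose $y_\nu$ in the intersection, and let $\pi_\nu W$ be the polynomial which interpolates $W$ at the nodes attached to $y_\nu$. Summing over these $\nu$, we define
\begin{equation}\label{defJ}
J_HW=\sum_\nu\chi_\nu\,\pi_\nu W .
\end{equation}
Each point lies in at most $2^d$ of the supports, so Leibniz' rule and (\ref{stencil}) give
\begin{equation}\label{localJ}
|D^\alpha J_HW(x)|\le CH^{-|\alpha|}\max\{|W(x')|:\ x'\in\Omega_h,\ |x'-x|\le CH\}.
\end{equation}
This proves (\ref{J1}).

The operator $J_HP_h$ reproduces polynomials of degree less than $q$. Applying (\ref{localJ}) to $W=P_h(w-\mathcal{T}_x)$ and using (\ref{taylor}), we obtain
\[
|D^\alpha J_HP_hw(x)-(D^\alpha\mathcal{T}_x)(x)|\le CH^{\mu-|\alpha|}\|w\|_\mu .
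\]
Here $(D^\alpha\mathcal{T}_x)(x)$ equals $D^\alpha w(x)$ if $|\alpha|<\mu$ and vanishes otherwise. As $H\le1$, (\ref{J2}) and (\ref{J3}) follow.

For (\ref{J4}), write $J_HW-w=J_H(W-P_hw)+(J_HP_hw-w)$ and apply (\ref{J1}) to the first term. For the second, use (\ref{J2}) when $j\le\mu$. When $\mu<j\le m$, use (\ref{J3}) and $H^j\|w\|_j\le H^\mu\|w\|_m$.
\end{proof}

\subsection{Nonlinear expressions and boundary values}

Let $\DD_m$ be the set of finite sums of expressions
\begin{equation}\label{Dm}
Q(t,v)(x)=c(t,x,v(x))\,D^{\alpha_1}v(x)\cdots D^{\alpha_I}v(x),\qquad |\alpha_1|+\dots+|\alpha_I|\le m,
\end{equation}
with $c$ of class $C^\infty$ and $I\ge0$. Note that $m$ bounds the \emph{total} number of derivatives in each product. Clearly $f\in\DD_0$, $\DD_m\DD_{m'}\subset\DD_{m+m'}$, $D^\beta\DD_m\subset\DD_{m+|\beta|}$ and $A\DD_m\subset\DD_{m+r}$.

\begin{lemma}\label{lemQ}
Let $Q\in\DD_m$, $j\ge0$ and $B>0$. There is $C$ such that
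\[
H^m\|Q(t,v)-Q(t,w)\|_{j,H}\le C\|v-w\|_{m+j,H}
\]
whenever $0\le t\le T$, $0<H\le1$ and $\|v\|_{m+j,H},\|w\|_{m+j,H}\le B$.
\end{lemma}

\begin{proof}
Let $|\beta|\le j$. Since $D^\beta Q\in\DD_{m+|\beta|}$, the expression $H^{m+|\beta|}D^\beta Q(t,v)$ is a sum of terms
\[
H^{a}\,c(t,x,v)\prod_i\big(H^{|\alpha_i|}D^{\alpha_i}v\big),\qquad a\ge0 .
\]
Apart from the factor $H^a\le1$, each term is a fixed smooth function of $t$, $x$ and the numbers $H^{|\alpha|}D^\alpha v(x)$, $|\alpha|\le m+j$. These numbers lie in $[-B,B]$, and so do those for $w$. The mean value theorem gives the result.
\end{proof}

For $Q\in\DD_m$, let $\dot Q$ be the result of differentiating $Q(t,v(t))$ by the chain rule and replacing $v'$ by $Av+f(t,v)$. From (\ref{Dm}), $\dot Q\in\DD_{m+r}$. We define
\begin{equation}\label{Nl}
N_0=0,\qquad N_{l+1}=A^lf+\dot N_l .
\end{equation}
Then $N_1=f$ and, by induction, $N_l\in\DD_{r(l-1)}$ for $l\ge1$. So $N_l$ carries $r$ derivatives fewer than $A^l$, which will provide the factor $k$ needed for stability.

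\begin{lemma}\label{lemu}
We have $u\in C^l([0,T],C^{r(p-l)+\sigma})$ for $0\le l\le p+1$. For $0\le l\le p$,
\begin{equation}\label{bv}
u^{(l)}(t)=A^lu(t)+N_l(t,u(t)),\qquad \partial A^lu(t)=g^{(l)}(t)-\partial N_l(t,u(t)).
\end{equation}
\end{lemma}

\begin{proof}
In $u(t)=u_0+\int_0^t(Au+f)$, the integrand is continuous with values in $C^{r(p-1)+\sigma}$. Hence $u$ is continuously differentiable in that space. Therefore, if $Q\in\DD_{rl}$ with $l\le p$, then $Q(t,u(t))$ is continuously differentiable in $C^{r(p-l-1)+\sigma}$, with derivative $\dot Q(t,u(t))$. For $Q=A^lv+N_l$, (\ref{Nl}) gives $\dot Q=A^{l+1}v+N_{l+1}$. The regularity and the first identity follow by induction. The second follows by applying $\partial$, because $u\in C^p([0,T],C^r)$.
\end{proof}

\section{Suggested approach: Searching for local order $p+1$}

As in \cite{acr2,CR}, we read each exponential in (\ref{method}) as the solution of $v'=Av$ with a polynomial boundary value $\partial v(\tau)=\sum_l\tau^ly_l/l!$. For an initial value $w$, the coefficient $y_l$ should approximate $\partial A^lw$. After discretizing in space, the solution which starts from $W\in X_h$ is
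\[
e^{\tau\Ah}W+\sum_l\tau^{l+1}\varphi_{l+1}(\tau\Ah)C_hy_l .
\]

To advance from $t_n$ to $t_{n+1}=t_n+k\le T$, we choose a width $H$ with
\begin{equation}\label{width}
\max\{k^{1/r},\eta_h^{1/\sigma}\}\le H\le\Lambda\max\{k^{1/r},\eta_h^{1/\sigma}\},
\end{equation}
where $\Lambda\ge1$ is fixed. We take $k$ and $h$ small enough for the right-hand side to be at most $H_0$. Then $h\le H\le H_0$ and
\begin{equation}\label{scales}
k\le H^r,\qquad \eta_h\le H^\sigma,\qquad H^{\max\{rm,\sigma\}}\le C(k^m+\eta_h),\quad 1\le m\le p .
\end{equation}
The first two inequalities will give stability, and the third accuracy.

For admissible $\psi$, the corrected version of $\psi(k\Ah)$ is
\begin{equation}\label{S}
S[\psi]W=\psi(k\Ah)W+\sum_{l=0}^{p-1}k^{l+1}\psi^{[l+1]}(k\Ah)\,C_h\,\partial A^lJ_HW .
\end{equation}
For the term which propagates $U_n$, we follow (\ref{bv}) and take
\begin{equation}\label{y}
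y_{n,l}=g^{(l)}(t_n)-\partial N_l(t_n,J_HU_n),\qquad l=0,\dots,p .
\end{equation}
The scheme is then, for $i=1,\dots,s+1$,
\begin{equation}\label{scheme}
\begin{split}
K_{n,i}={}&e^{c_ik\Ah}U_n+\sum_{l=0}^{p}(c_ik)^{l+1}\varphi_{l+1}(c_ik\Ah)C_hy_{n,l}\\
&+k\sum_{j<i}S[a_{ij}]F_{n,j},\qquad\qquad F_{n,j}=f(t_n+c_jk,K_{n,j}),
\end{split}
\end{equation}
and $U_{n+1}=K_{n,s+1}$. For a Lawson method, with $\tau=(c_i-c_j)k$,
\[
S[a_{ij}]W=\alpha_{ij}\Big[e^{\tau\Ah}W+\sum_{l=0}^{p-1}\tau^{l+1}\varphi_{l+1}(\tau\Ah)C_h\partial A^lJ_HW\Big].
\]

\begin{remark}
The scheme is explicit and evaluates $f$ on the grid $s$ times per step. With Dirichlet, Neumann or Robin conditions, $J_HW$ is never formed on the whole domain. Only its derivatives at the boundary points read by $C_h$ are needed. By (\ref{defJ}), each of them is a combination of a bounded number of entries of $W$. The cost of the boundary values is therefore proportional to the number of boundary points.
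\end{remark}

\subsection{Expansion of the stages}

We first build smooth functions with which the stages will be compared. Fix $t\in[0,T]$, put $v=u(t)$, and let $[k^m]$ denote the $m$th Taylor coefficient at $k=0$. Recursively in $i$, define
\begin{align*}
\kappa_{i,m}&=\frac{c_i^m}{m!}A^mv+\sum_{j<i}\sum_{l=0}^{m-1}a_{ij}^{[l]}(0)A^l\gamma_{j,m-1-l}, && 0\le m\le p,\\
\bar K_i&=\sum_{m=0}^pk^m\kappa_{i,m},\\
\gamma_{i,m}&=[k^m]\,f(t+c_ik,\bar K_i), && 0\le m\le p-1 .
\end{align*}
We have $\kappa_{i,0}=v$. Also, $\gamma_{i,m}$ is a combination of derivatives of $\phi$ at $(t,x,v)$ times products $\kappa_{i,m_1}\cdots\kappa_{i,m_I}$ with $m_1+\dots+m_I\le m$. By induction on $i$, both $\kappa_{i,m}$ and $\gamma_{i,m}$ are elements of $\DD_{rm}$ evaluated at $(t,v)$. So, uniformly in $t$,
\begin{equation}\label{coefbound}
\|\kappa_{i,m}\|_{r(p-m)+\sigma}\le C,\qquad\|\gamma_{i,m}\|_{r(p-m)+\sigma}\le C .
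\end{equation}
Taylor's theorem then gives
\begin{equation}\label{fexp}
\Big\|f(t+c_ik,\bar K_i)-\sum_{m=0}^{p-1}k^m\gamma_{i,m}\Big\|_0\le Ck^p ,
\end{equation}
and rearranging the sums gives
\begin{equation}\label{Kbar}
\bar K_i=\sum_{l=0}^p\frac{(c_ikA)^l}{l!}v+k\sum_{j<i}\sum_{m=0}^{p-1}k^m\sum_{l<p-m}a_{ij}^{[l]}(0)(kA)^l\gamma_{j,m}.
\end{equation}

The next result carries the classical order over to the unbounded operator $A$. It is the counterpart of the local error theorem for exact boundary values in \cite{CM1}. We prove it by reduction to finite dimension.

\begin{theorem}\label{thexp}
For $0\le t<t+k\le T$ and $k\le1$,
\[
\|\bar K_{s+1}-u(t+k)\|_0\le Ck^{p+1},\qquad \|\bar K_{s+1}-u(t+k)\|_\sigma\le Ck .
\]
\end{theorem}

\begin{proof}
Let $v_m=u^{(m)}(t)/m!$. We claim that $\kappa_{s+1,m}=v_m$ for $m\le p$. Let $V\subset C^\sigma$ be the span of the finitely many functions
\[
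A^lv\ \ (l\le p),\qquad A^l\gamma_{j,m}\ \ (l+m\le p-1),\qquad v_m\ \ (m\le p).
\]
By the Hahn-Banach theorem there is a bounded projection $\Pi:X\to V$. Consider on $V$ the smooth system with $M=\Pi A|_V$ and $G=\Pi f$, starting from $v$ at time $t$. By the choice of $V$,
\[
M^lv=A^lv\ \ (l\le p),\qquad M^l\Pi\gamma_{j,m}=A^l\gamma_{j,m}\ \ (l+m\le p-1).
\]

Apply (\ref{method}) to this system. Suppose that, for $j<i$, the Taylor polynomial of degree $p$ of $K_j$ is $\bar K_j$. Then $[k^m]G(t+c_jk,K_j)=\Pi\gamma_{j,m}$ for $m<p$, and (\ref{Kbar}) shows that the Taylor polynomial of $K_i$ is $\bar K_i$. By induction, this holds for $i=s+1$.

On the other hand, differentiating (\ref{ibvp}) gives
\[
(m+1)v_{m+1}=Av_m+[k^m]f\Big(t+k,\sum_{l\le m}k^lv_l\Big),\qquad m<p .
\]
Applying $\Pi$ leaves the left-hand side unchanged. It yields the recursion which determines the Taylor coefficients of the exact solution of the system on $V$. Those coefficients are therefore $v_0,\dots,v_p$, and (M) proves the claim.

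The claim is an identity, so no constant depends on $V$ or $\Pi$. The first bound is now Taylor's theorem for $u\in C^{p+1}([0,T],X)$. The second holds because $\bar K_{s+1}-v$ and $u(t+k)-v$ are both $O(k)$ in $C^\sigma$, by (\ref{coefbound}) and Lemma \ref{lemu}.
\end{proof}

\subsection{Local error and stability of the full discretization}

In this subsection, $\psi$ is a fixed admissible function. We abbreviate $\Psi_l=\psi^{[l]}(k\Ah)$ and $\psi_l=\psi^{[l]}(0)$. By (H1), $\|\Psi_l\|_h\le C$ for $0\le l\le p+1$.

We have assumed no bound on $C_h$. None is needed, because $C_h$ will only be applied to boundary values of functions which are smooth on the scale $H$.

\begin{lemma}\label{lemid}
For $w\in C^\sigma$ and $0\le l\le p$,
\begin{equation}\label{trace}
\|k\Psi_{l+1}C_h\partial w\|_h\le C\|w\|_{\sigma,H}.
\end{equation}
For $w\in C^{r(L+1)}$ and $w_l=(kA)^lw$,
\begin{equation}\label{ident}
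\begin{split}
\Psi_0R_hw+k\sum_{l=0}^L\Psi_{l+1}C_h\partial w_l={}&\sum_{l=0}^L\psi_lR_hw_l+\sum_{l=1}^L\Psi_l(P_h-R_h)w_l\\
&+\Psi_{L+1}P_hw_{L+1}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Multiplying (\ref{Rh}) by $k\Psi_{l+1}$ and using (\ref{recur}), we get
\begin{equation}\label{basic}
\Psi_lR_hw+k\Psi_{l+1}C_h\partial w=\psi_lR_hw+\Psi_{l+1}P_h(kAw),\qquad w\in C^r .
\end{equation}
By (H2), the left-hand side of (\ref{trace}) is thus at most $C(\|w\|_0+\eta_h\|w\|_\sigma+k\|w\|_r)$. This is at most $C\|w\|_{\sigma,H}$, by (\ref{scales}) and $r\le\sigma$. To obtain (\ref{ident}), write (\ref{basic}) with $w_l$ in place of $w$ and add over $l=0,\dots,L$.
\end{proof}

The operator $S[\psi]$ is uniformly bounded, and it follows the Taylor series of $\psi(kA)$ on smooth functions, whatever their boundary values are.

\begin{lemma}\label{lemS}
We have $\|S[\psi]\|_h\le C$. Moreover, for $1\le m\le p$, $\mu=\max\{rm,\sigma\}$ and $w\in C^\mu$,
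\begin{equation}\label{Scons}
\Big\|S[\psi]P_hw-P_h\sum_{l<m}\psi_l(kA)^lw\Big\|_h\le C(k^m+\eta_h)\|w\|_\mu .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{J1}) and $k\le H^r$, we have $\|(kA)^lJ_HW\|_{\sigma,H}\le C\|W\|_h$. Hence (\ref{trace}) bounds each term of the sum in (\ref{S}) by $C\|W\|_h$, which proves the first statement.

For the second, put $\tilde w=J_HP_hw$ and $\tilde w_l=(kA)^l\tilde w$. From (\ref{ident}) with $L=p-1$,
\[
S[\psi]P_hw=\Psi_0(P_hw-R_h\tilde w)+\sum_{l=0}^{p-1}\psi_lR_h\tilde w_l+\sum_{l=1}^{p-1}\Psi_l(P_h-R_h)\tilde w_l+\Psi_pP_h\tilde w_p .
\]
By (H2), the left-hand side of (\ref{Scons}) is at most a constant times
\[
\sum_{l=0}^{m-1}k^l\|\tilde w-w\|_{rl}+\sum_{l=m}^pk^l\|\tilde w\|_{rl}+\eta_h\sum_{l=0}^{p-1}k^l\|\tilde w\|_{rl+\sigma}.
\]
Since $\mu$, $rm$ and $\sigma$ do not exceed $q$, we may use (\ref{J2}) in the first sum and (\ref{J3}) in the other two. Together with (\ref{scales}), they give
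\begin{align*}
k^l\|\tilde w-w\|_{rl}&\le Ck^lH^{\mu-rl}\|w\|_\mu\le CH^\mu\|w\|_\mu\le C(k^m+\eta_h)\|w\|_\mu, && l<m,\\
k^l\|\tilde w\|_{rl}&\le Ck^lH^{r(m-l)}\|w\|_{rm}\le Ck^m\|w\|_{rm}, && l\ge m,\\
k^l\|\tilde w\|_{rl+\sigma}&\le Ck^lH^{-rl}\|w\|_\sigma\le C\|w\|_\sigma .
\end{align*}
This proves (\ref{Scons}).
\end{proof}

We now estimate one step, for the error $E_n=U_n-R_hu(t_n)$.

\begin{theorem}\label{thlocal}
Let $U_{n+1}$ be given by (\ref{S})--(\ref{scheme}), with $H$ as in (\ref{width}). If $\|E_n\|_h\le1$, then
\begin{equation}\label{onestep}
\|E_{n+1}-e^{k\Ah}E_n\|_h\le Ck\,\big(\|E_n\|_h+k^p+\eta_h\big).
\end{equation}
In particular, the local error, which corresponds to $E_n=0$, is $O(k^{p+1}+k\eta_h)$.
\end{theorem}

\begin{proof}
Put $v=u(t_n)$ and $\epsilon=\|E_n\|_h+k^p+\eta_h\le3$, and take $\bar K_i$ and $\gamma_{j,m}$ at $t=t_n$. We shall prove by induction on $i$ that
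\begin{equation}\label{stage}
K_{n,i}=R_h\bar K_i+e^{c_ik\Ah}E_n+O(k\epsilon).
\end{equation}

We begin with the boundary values (\ref{y}). By (H2), $\|U_n-P_hv\|_h\le C\epsilon$. Then (\ref{J4}) with $\mu=q$, and (\ref{scales}) with $m=p$, give
\[
\|J_HU_n-v\|_{rp+\sigma,H}\le C\epsilon .
\]
In particular, $J_HU_n$ and $v$ are both bounded in this norm. Let
\[
d_l=k^l\big[N_l(t_n,v)-N_l(t_n,J_HU_n)\big].
\]
We have $d_0=0$. For $l\ge1$, we have $N_l\in\DD_{r(l-1)}$ and $k^l\le kH^{r(l-1)}$. Hence (\ref{bv}) and Lemma \ref{lemQ} show that
\begin{equation}\label{dl}
k^ly_{n,l}=\partial(kA)^lv+\partial d_l,\qquad \|d_l\|_{\sigma,H}\le Ck\epsilon,\qquad 0\le l\le p .
\end{equation}

Take $\psi(z)=e^{c_iz}$. By (\ref{dl}), the terms on the first line of the right-hand side of (\ref{scheme}) add up to
\[
e^{c_ik\Ah}E_n+\Big[\Psi_0R_hv+k\sum_{l=0}^p\Psi_{l+1}C_h\partial(kA)^lv\Big]+k\sum_{l=0}^p\Psi_{l+1}C_h\partial d_l .
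\]
The last sum is $O(k\epsilon)$ by (\ref{trace}). To the bracket we apply (\ref{ident}) with $L=p$. By (H2) and (A3), the last two terms of that identity are $O(k\eta_h)$ and $O(k^{p+1})$. So the first line equals
\begin{equation}\label{linear}
e^{c_ik\Ah}E_n+R_h\sum_{l=0}^p\frac{(c_ikA)^l}{l!}v+O(k\epsilon).
\end{equation}
This proves (\ref{stage}) for $i=1$.

Assume now that (\ref{stage}) holds for all $j<i$. Then $K_{n,j}-P_h\bar K_j=O(\epsilon)$, by (H1), (H2) and (\ref{coefbound}). Both vectors are bounded and $\phi$ is locally Lipschitz, so (\ref{fexp}) yields
\[
F_{n,j}=\sum_{m=0}^{p-1}k^mP_h\gamma_{j,m}+O(\epsilon).
\]
We apply $S[a_{ij}]$, which is bounded, and use (\ref{Scons}) for $\gamma_{j,m}$ with $p-m$ in place of $m$. This is allowed by (\ref{coefbound}). As $k^m(k^{p-m}+\eta_h)\le\epsilon$, we get
\[
S[a_{ij}]F_{n,j}=P_h\sum_{m=0}^{p-1}k^m\sum_{l<p-m}a_{ij}^{[l]}(0)(kA)^l\gamma_{j,m}+O(\epsilon).
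\]
The double sum is bounded in $C^\sigma$, so $P_h$ may be replaced by $R_h$ here. Multiplying by $k$, summing over $j$, adding (\ref{linear}) and comparing with (\ref{Kbar}), we obtain (\ref{stage}) for $i$.

Finally, (\ref{stage}) with $i=s+1$ reads
\[
E_{n+1}=e^{k\Ah}E_n+R_h\big(\bar K_{s+1}-u(t_{n+1})\big)+O(k\epsilon).
\]
The middle term is $O(k^{p+1}+k\eta_h)$, by (H2) and Theorem \ref{thexp}.
\end{proof}

\subsection{Global error of the full discretization}

\begin{theorem}\label{thglobal}
Let $p\ge1$ and $\Lambda\ge1$, and assume (A1)--(A3), (M) and (H1)--(H3). There are positive constants $k_*$, $h_*$ and $C$ with the following property. Let $h\le h_*$, and let $0=t_0<t_1<\dots<t_{n_*}\le T$ have steps $k_n=t_{n+1}-t_n$ with $k=\max_nk_n\le k_*$. Starting from $U_0=P_hu_0$, apply (\ref{S})--(\ref{scheme}), choosing at each step a width which satisfies (\ref{width}) for $k_n$. Then
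\[
\max_{0\le n\le n_*}\|U_n-P_hu(t_n)\|_h\le C\,(k^p+\eta_h).
\]
\end{theorem}

\begin{proof}
By (H2), $\|E_0\|_h\le C\eta_h$. Suppose that $\|E_m\|_h\le1$ for all $m<n$. For $j\le n$ we write
\[
E_j=e^{t_j\Ah}E_0+\sum_{m<j}e^{(t_j-t_{m+1})\Ah}\big(E_{m+1}-e^{k_m\Ah}E_m\big).
\]
Then (H1) and Theorem \ref{thlocal} give
\[
\|E_j\|_h\le C_1(k^p+\eta_h)+C_1\sum_{m<j}k_m\|E_m\|_h,
\]
with $C_1$ independent of $n$. By the discrete Gronwall lemma,
\[
\|E_n\|_h\le C_1e^{C_1T}(k^p+\eta_h).
\]
We choose $k_*$ and $h_*$ so that this is at most $1$ and the widths do not exceed $H_0$. The bound then holds for all $n$, by induction. One more use of (H2) replaces $R_hu(t_n)$ by $P_hu(t_n)$.
\end{proof}

\begin{remark}
One reason given in \cite{CR} for stopping at order four is that numerical differentiation amplifies errors in the values being differentiated. Suppose that each vector to which $J_H$ is applied is perturbed by at most $\delta\le1$ in the maximum norm. Then (\ref{dl}) holds with $\epsilon+\delta$ in place of $\epsilon$, and the sum in (\ref{S}) changes by $O(\delta)$, by the proof of Lemma \ref{lemS}. For small $\delta$, the global error is therefore $O(k^p+\eta_h+\delta)$. No negative power of $k$ or $h$ multiplies $\delta$, although the constant depends on $p$.
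\end{remark}

\subsection{Avoiding derivatives of the nonlinear term}

The expressions $N_l$ grow longer with $l$. With a constant timestep they can be avoided by reusing earlier values of $f$, as multistep methods do \cite{CP,K}, but here only near the boundary. Let $\Delta_{n,m}\in X_h$ be the $m$th derivative at $t_n$ of the polynomial in $t$, of degree less than $p$, which takes the values $f(t_{n-j},U_{n-j})$ at $t_{n-j}$ for $j=0,\dots,p-1$. We replace (\ref{y}) by
\begin{equation}\label{y2}
y_{n,l}=g^{(l)}(t_n)-\sum_{m=0}^{l-1}\partial A^{l-1-m}J_H\Delta_{n,m},\qquad l=0,\dots,p .
\end{equation}

\begin{theorem}
Assume the hypotheses of Theorem \ref{thglobal}, with a constant timestep. Suppose that $U_0,\dots,U_{p-1}$ have errors $O(k^p+\eta_h)$, as they do if they come from that theorem. If (\ref{y2}) is used for $n\ge p-1$, then $\|U_n-P_hu(t_n)\|_h\le C(k^p+\eta_h)$ for all sufficiently small $k$ and $h$, with no relation between them.
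\end{theorem}

\begin{proof}
Let $F(t)=f(t,u(t))$. By (\ref{Nl}),
\[
N_l(t,u(t))=\sum_{m<l}A^{l-1-m}F^{(m)}(t).
\]
So the identity in (\ref{dl}) holds with
\[
d_l=k\sum_{m<l}(kA)^{l-1-m}\,k^m\big(F^{(m)}(t_n)-J_H\Delta_{n,m}\big).
\]
Assume that $\|E_j\|_h\le1$ for $j\le n$, and now let $\epsilon=\max_{j\le n}\|E_j\|_h+k^p+\eta_h$. The vector $k^m\Delta_{n,m}$ is a combination of the $f(t_{n-j},U_{n-j})$ with fixed weights, and $F\in C^p([0,T],X)$. Hence
\[
k^m\|\Delta_{n,m}-P_hF^{(m)}(t_n)\|_h\le C\epsilon .
\]
By Lemma \ref{lemu}, $F^{(m)}$ is bounded in $C^{r(p-m)+\sigma}$. We use (\ref{J4}) with $\mu=\max\{r(p-m),\sigma\}$, and then (\ref{scales}), to get
\[
k^m\|F^{(m)}(t_n)-J_H\Delta_{n,m}\|_{r(p-m)+\sigma,H}\le C(\epsilon+k^mH^\mu)\le C\epsilon .
\]
Since $\|kAw\|_{j,H}\le C\|w\|_{j+r,H}$, it follows that $\|d_l\|_{\sigma,H}\le Ck\epsilon$.

The proof of Theorem \ref{thlocal} uses the values $y_{n,l}$ only through (\ref{dl}). Thus $\|E_{n+1}-e^{k\Ah}E_n\|_h\le Ck\epsilon$. The argument of Theorem \ref{thglobal}, started at $t_{p-1}$ and applied to $\max_{j\le n}\|E_j\|_h$, finishes the proof.
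\end{proof}

\section{Examples}

We report no computations. This section checks the hypotheses on the space discretization in three cases, in each of which (H3) is clear. We always assume (A2), (A3) and (M).

In all three, $\Ah$ has nonnegative off-diagonal entries and nonpositive row sums, so $\|e^{t\Ah}\|_h\le1$. We shall give a uniformly bounded vector $B_h\ge0$ such that, componentwise,
\begin{equation}\label{barrier}
-\Ah B_h\ge1,\qquad |\Ah P_hw+C_h\partial w-P_hAw|\le C\eta_h\|w\|_\sigma\,(-\Ah B_h).
\end{equation}
The first inequality makes $-\Ah$ a nonsingular M-matrix, whose inverse is nonnegative. The truncation error in the second equals $\Ah(P_hw-R_hw)$, so $|P_hw-R_hw|\le C\eta_h\|w\|_\sigma B_h$. Thus (\ref{barrier}) implies (H1) and (H2).

\subsection{One-dimensional reaction-diffusion}

The test problem of \cite{CR} is
\[
u_t=u_{xx}+u^2+b(t,x),\qquad 0\le x\le1,
\]
with a Dirichlet condition at $x=0$ and a Dirichlet or Neumann condition at $x=1$. We use centred second differences. In the Neumann case $x=1$ is a node, at which $w''(1)$ is approximated by $2[w(1-h)-w(1)+hw'(1)]/h^2$.

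The truncation error is $O(h^2\|w\|_4)$ at interior nodes and $O(h\|w\|_3)$ at the Neumann node. For $B_h=P_h[x(3-x)/2]$, the vector $-\Ah B_h$ is at least $1$ at interior nodes and equals $1+1/h$ at the Neumann node. So (\ref{barrier}) holds with $\sigma=4$ and $\eta_h=h^2$.

Condition (\ref{width}) holds with $\Lambda=2$ if $H$ is the smallest multiple of $h$ which is at least $\max\{k,h\}^{1/2}$. In (\ref{defJ}), we may use the nodes $H,2H,\dots,qH$ for every $\chi_\nu$ whose support contains $0$, since they satisfy (\ref{stencil}). Near $x=0$, $J_HW$ is then simply the polynomial which interpolates $W$ at those nodes. We proceed symmetrically at $x=1$.

For instance, take the second-order tableau with $c=(0,1)$, $\alpha_{21}=1$ and weights $(\frac12,\frac12)$. The interpolants are cubics,
\[
N_1=v^2+b,\qquad N_2=2v_x^2+4vv_{xx}+2v(v^2+b)+b_t+b_{xx},
\]
and, with $F=f(t_n,U_n)$, one step is
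\begin{align*}
V&=e^{k\Ah}U_n+\sum_{l=0}^2k^{l+1}\varphi_{l+1}(k\Ah)C_hy_{n,l},\\
W&=e^{k\Ah}F+k\varphi_1(k\Ah)C_h\partial J_HF+k^2\varphi_2(k\Ah)C_h\partial(J_HF)_{xx},\\
U_{n+1}&=V+\tfrac k2W+\tfrac k2f(t_{n+1},V+kW).
\end{align*}

For every $p$, Theorem \ref{thglobal} gives the error $O(k^p+h^2)$, however large $k/h$ is. For $p=4$ it asks for twelve space derivatives of $u$. The fourth-order bound of \cite{CR} asks for twelve of both $u$ and $u_t$, and for $k\le Ch$.

\subsection{Reaction-diffusion in several dimensions}

Let $A$ be the Laplacian on a bounded Lipschitz domain $\Omega\subset B(0,R)$, with Dirichlet conditions. On $\Omega_h=\Omega\cap h\mathbb{Z}^d$ we take the Shortley-Weller scheme. In each coordinate direction, it uses the second derivative of the parabola through a node and its two neighbours. If the segment towards a neighbour meets the boundary, that neighbour is replaced by the first boundary point on the segment.

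The truncation error is $O(h\|w\|_3)$ at the nodes where a boundary value is used, and $O(h^2\|w\|_4)$ at the others. Take $B_h=P_h[1+(R^2-|x|^2)/(2d)]$. The scheme is exact for quadratics, and each boundary value enters with a weight of at least $h^{-2}$. So $-\Ah B_h$ is at least $1+h^{-2}$ at nodes of the first kind and equals $1$ at the others. Hence (\ref{barrier}) holds with $\sigma=4$ and $\eta_h=h^2$, and the error is again $O(k^p+h^2)$.

\subsection{A problem without smoothing}

Consider $u_t=-u_x+\phi(t,x,u)$ on $[0,1]$, with $u(t,0)=g(t)$, discretized by first-order upwind differences. The vector $B_h=P_h[x]$ gives (\ref{barrier}) with $r=1$, $\sigma=2$ and $\eta_h=h$. With $H=\max\{k,\sqrt h\}$, the error is $O(k^p+h)$ for any Courant number. The full order in time is thus obtained in a problem which is not parabolic.

\end{document}
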